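\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\title{On buried critical points at the boundary of an arbitrary hyperbolic component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a hyperbolic component of $\Rat_d$ has a geometrically finite boundary map with a buried critical point if and only if it is not of disjoint type. More precisely, if its maps have $k$ attracting cycles, then the possible numbers of buried critical points of such a boundary map are exactly $0,1,\dots,2d-2-k$.
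\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, and write $\Rat_d$ for the complex manifold of rational maps of degree $d$. A map is \emph{hyperbolic} when each of its critical points lies in the basin of an attracting cycle. This condition is open and conjecturally dense. A \emph{hyperbolic component} is a connected component $\HH$ of the hyperbolic locus. The number $k$ of attracting cycles is constant on $\HH$, as are their periods, and $1\le k\le 2d-2$. One says that $\HH$ is of \emph{disjoint type} if $k=2d-2$.

The topological dynamics on the Julia set does not vary in $\HH$, and one would like to know how much it can change on $\partial\HH$. Call a point of the Julia set $\JJ_f$ \emph{buried} if no Fatou domain has it on its boundary. Call $f$ \emph{geometrically finite} if each infinite critical orbit tends to an attracting or parabolic cycle, and \emph{subhyperbolic} if in addition there is no parabolic cycle.

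Gao, Yang and Zeng \cite[Theorem 1.1]{GYZ20} found a geometrically finite map with a buried critical point on $\partial\HH$ under two hypotheses: the Julia sets in $\HH$ are Sierpi\'nski carpets, and some critical point lies in a strictly preperiodic Fatou domain. We remove both hypotheses and determine how many critical points can be buried.

\begin{thm}\label{main}
Let $\HH$ be any hyperbolic component of $\Rat_d$, $d\ge2$, let $k$ be its number of attracting cycles, and let $b\ge0$ be an integer. Then $\partial\HH$ contains a geometrically finite map with exactly $b$ buried critical points, counted with multiplicity, if and only if
\[b\le 2d-2-k.\]
In particular, $\partial\HH$ contains a geometrically finite map with a buried critical point if and only if $\HH$ is not of disjoint type.
\end{thm}

The Julia sets in $\HH$ may be disconnected, there may be a completely invariant Fatou domain, and $\HH$ need not be bounded in moduli space. For example, the component of $z^d$ has a geometrically finite boundary map with $2d-4$ buried critical points, and the component of $z^d+c$, with $|c|$ large, has one with $2d-3$. For each admissible $b$ the proof gives infinitely many conjugacy classes of maps, all with simple critical points and connected Julia set.

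Geometric finiteness cannot be dropped from the upper bound. Indeed, the same method shows that without it there is no restriction on $\HH$ at all.

\begin{thm}\label{sphere}
The boundary of every hyperbolic component of $\Rat_d$ contains a map whose Julia set is $\hC$. All $2d-2$ critical points of this map are buried.
\end{thm}

To our knowledge, the theorem of Gao, Yang and Zeng is the strongest earlier result on this question. Among related works, Luo \cite{Luo1,Luo2} studies geometrically finite degenerations in components with connected Julia sets. Cui and Peng \cite{CP} describe the boundary of the component of $z^2$. Dudko and Luo \cite{DL} prove that carpet components of disjoint type are bounded. For polynomials, which have no buried points, see \cite{CWY,GWW}.

We take the overall plan from \cite{GYZ20}: make critical orbits fall into a parabolic cycle, split that cycle, and then degenerate a second time. There the plan is carried out with the pinching and plumbing of Cui and Tan \cite{CT18} and with Thurston rigidity, and the carpet hypothesis controls the pinched arcs. We use none of these tools. Instead we work on algebraic varieties defined by critical relations, on which the multipliers are generically proper coordinates. This is in the spirit of Milnor's observation \cite{Mil14} that components of disjoint type are semi-algebraic. The upper bound in Theorem \ref{main} is a short consequence of a theorem of Buff and Epstein \cite{BE02}; the new part is the construction.

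Here is an outline. Put $N=2d-2-k$. A surgery gives a map in $\HH$ for which $N$ critical orbits land on the attracting cycles. Keeping these relations, we move the multipliers to generic roots of unity of prime orders $q_j$. Near the resulting parabolic map, each cycle splits into an attracting cycle and a repelling cycle of $q_j$ times the period. We slide $b$ of the critical orbits through the attracting basins onto these repelling cycles, and so reach a subhyperbolic map in $\ol\HH$. Keeping the new relations, we move the multipliers to roots of unity of much larger prime orders. If one of the $b$ critical points were not buried in the limit, the periods would force an embedding of the graph $K_{3,3}$ in the sphere.

\section{Preliminary}

From now on $\HH$ is fixed, $m_1,\dots,m_k$ are the periods of its attracting cycles, and $N=2d-2-k$. Since the M\"obius group is connected, $\HH$ is invariant under conjugation.

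\subsection{Critical points and periodic points}
We use the basic theory in \cite{Mil06} freely. In particular, the immediate basin of an attracting cycle with non-zero multiplier contains a critical point with infinite orbit, and so does every cycle of immediate parabolic basins. A geometrically finite map has no irrationally indifferent cycles and no Herman rings. The Julia set of a subhyperbolic map is $\hC$ or has zero area (see \cite[Theorem 3.9]{McM94}).

The \emph{index} $\iota(F,z)$ of a fixed point is the residue of $dw/(w-F(w))$ at $z$. It equals $1/(1-\rho)$ if the multiplier is $\rho\ne1$. We quote three theorems; the third is needed only for Theorem \ref{sphere}.

\begin{thm}[\cite{BE02}]\label{BE}
Let $z$ be a fixed point of a rational map $F$, with multiplier $1$ and $P$ attracting petals. If the critical points in the $P$ immediate basins form only $P$ grand orbit classes, then $\re\iota(F,z)<(P+1)/2$.
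\end{thm}

\begin{thm}[\cite{TY96}]\label{TY}
If the Julia set of a geometrically finite rational map is connected, then it is locally connected.
\end{thm}

\begin{thm}[{\cite[Theorem 1]{Ep99}}]\label{FS}
For a rational map of degree at least two, the number of cycles with multiplier in $\ol\D\setminus\{0\}$ is at most the number of critical points with infinite orbit.
\end{thm}

Buried points will be detected by their periods.

\begin{lem}\label{K33}
Let $f$ be geometrically finite with connected Julia set. Let $y$ be a point of exact period $p$, and $V$ a Fatou domain of exact period $p'$. If each of $p,p'$ has an odd prime factor which does not divide the other, then $y\notin\partial V$.
\end{lem}

\begin{proof}
The points $y,f^{p'}(y),f^{2p'}(y)$ are distinct, and so are the domains $V,f^p(V),f^{2p}(V)$. Suppose $y\in\partial V$. Applying $f^{ip'+jp}$ gives $f^{ip'}(y)\in\partial f^{jp}(V)$ for all $i,j\in\{0,1,2\}$. By Theorem \ref{TY} and Carath\'eodory's theorem, the Riemann maps of the three domains extend continuously to $\ol\D$. So in each domain three radial arcs join the center to the three points. These nine arcs embed $K_{3,3}$ in the sphere, which is impossible.
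\end{proof}

\subsection{Marked maps}
A \emph{marked map} is a map $f\in\Rat_d$ with $2d-2$ distinct critical points, together with the following data:
\begin{itemize}
\item a labeling $a_1,\dots,a_k,c_1,\dots,c_N$ of the critical points, where $f$ is normalized so that $a_1=\infty$, $f(a_1)=0$ and $f^2(a_1)=1$;
\item points $z_1,\dots,z_k$ of exact periods $m_1,\dots,m_k$, and possibly further points $y_1,\dots,y_k$ of prescribed exact periods. These points lie in distinct cycles, whose multipliers are different from $0$ and $1$.
\end{itemize}
For each $i\le N$ we also prescribe an integer $n_i\ge1$ and a \emph{target} $t_i$, which is one of the marked periodic points. We require $f^{n_i}(c_i)\ne\infty$.

Once the discrete data are fixed, the marked maps form a smooth quasi-projective variety $\MM$ of pure dimension $2d-2$. Indeed, before normalization, forgetting the marking is a local biholomorphism to $\Rat_d$ by the implicit function theorem. The normalization then picks one point in each orbit of a free action of the M\"obius group. Let $\lambda_j$ be the multiplier of $z_j$ and put $u_i=f^{n_i}(c_i)-t_i$. This defines a morphism
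\[\Psi=(\lambda,u):\MM\to\C^k\times\C^N.\]
We call $f\in\MM$ \emph{regular} if $u(f)=0$ and $D\Psi(f)$ is invertible.

\begin{fact}\label{count}
Let $f\in\MM$ with $u(f)=0$, and suppose that each $\lambda_j$ lies in $\D$ or is a root of unity. Then:
\begin{enumerate}
\item the immediate basin of the cycle of each $z_j$ contains exactly one of $a_1,\dots,a_k$, and if $z_j$ is parabolic it has a single cycle of petals;
\item $f$ is geometrically finite, all its other cycles are repelling, and its Fatou set is the union of these $k$ basins.
\end{enumerate}
\end{fact}

\begin{proof}
Only $a_1,\dots,a_k$ can have infinite orbits, and each of the $k$ cycles needs one of them. This gives (1) and geometric finiteness, and leaves no infinite critical orbit for another cycle. No $c_i$ is periodic, since it lands on a cycle with non-zero multiplier. So there is no superattracting cycle either, and (2) follows.
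\end{proof}

\subsection{Moving the multipliers to the unit circle}
Let $f\in\MM$ satisfy $u(f)=0$ and $\lambda(f)\in\D^k$. On the basin of the cycle of $z_j$, take a Koenigs function $\kappa_j$, so that $\kappa_j\circ f$ is a constant multiple of $\kappa_j$. For $\alpha\in\D^k$ define an $f$-invariant Beltrami differential by
\[\mu_\alpha=\kappa_j^*\Big(\alpha_j\,\frac{w}{\ol w}\,\frac{d\ol w}{dw}\Big)\quad\text{on the $j$-th basin},\qquad \mu_\alpha=0\quad\text{elsewhere}.\]
Let $\phi_\alpha$ solve the Beltrami equation and fix $0,1,\infty$. Then $f_\alpha=\phi_\alpha\circ f\circ\phi_\alpha^{-1}$, with the transported marking, is a holomorphic family in $\MM$ on which $u=0$. The map $w\mapsto w|w|^{2\alpha_j/(1-\alpha_j)}$ has dilatation $\alpha_jw/\ol w$, so
\begin{equation}\label{mult}
\lambda_j(f_\alpha)=\lambda_j(f)\,|\lambda_j(f)|^{2\alpha_j/(1-\alpha_j)}.
\end{equation}
Hence $\lambda(f_\alpha)$ takes every value in $(\D\setminus\{0\})^k$.

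The next lemma is a special case of a theorem of Gao, Yang and Zeng \cite{GYZ22} on quasiconformal deformations of subhyperbolic boundary maps. This case has a short proof.

\begin{lem}\label{closure}
If $f\in\HH$, then $f_\alpha\in\HH$ for all $\alpha$. If $f\in\ol\HH$, then $f_\alpha\in\ol\HH$ for all $\alpha$.
\end{lem}

\begin{proof}
For the first assertion use the path $f_{t\alpha}$, $0\le t\le1$. For the second, let $g_n\in\HH$ tend to $f$. The attracting cycles of $f$ persist for $g_n$, and suitably scaled Koenigs functions of $g_n$ converge to $\kappa_j$ locally uniformly on the basins of $f$. Define $\mu_{n,\alpha}$ for $g_n$ by the formula above. By Fact \ref{count} the basins of $f$ have full measure. Thus $\mu_{n,\alpha}\to\mu_\alpha$ almost everywhere, with norms at most $\max|\alpha_j|<1$. The normalized solutions therefore converge uniformly to $\phi_\alpha$. The corresponding deformations of $g_n$ lie in $\HH$ and converge to $f_\alpha$.
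\end{proof}

The following proposition replaces all convergence theorems for pinching.

\begin{prop}\label{torus}
Let $f\in\MM$ be regular, with $f\in\ol\HH$ and $\lambda(f)\in\D^k$. There is a non-zero polynomial $\Pi$ in $k$ variables with the following property. For every $\omega\in(\partial\D)^k$ with $\Pi(\omega)\ne0$, some sequence of maps $f_\alpha$ converges in $\MM$ to a regular map $h\in\ol\HH$ with $\lambda(h)=\omega$.
\end{prop}

\begin{proof}
Near $f$, the variety $\{u=0\}$ is a manifold on which $\lambda$ is a coordinate system. So $f$ lies on only one irreducible component $X$ of this variety, $\dim X=k$, and $\lambda:X\to\C^k$ is dominant. We have $f_\alpha\in X$ for small $\alpha$, and hence for all $\alpha\in\D^k$ by the identity principle.

A dominant morphism between irreducible varieties of equal dimension is finite over a non-empty Zariski open set \cite[Exercise II.3.7]{Ha77}. In particular it is proper over that set, in the usual topology. Moreover, $X\cap\{\det D\Psi=0\}$ has dimension less than $k$, so its image under $\lambda$ lies in a hypersurface. We can therefore choose $\Pi\neq0$ such that, over $\{\Pi\ne0\}$, the map $\lambda|_X$ is proper and all points of $X$ are regular.

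By \eqref{mult} there are $\alpha^{(n)}$ with $\lambda(f_{\alpha^{(n)}})=(1-1/n)\omega$. By properness, a subsequence converges to some $h\in X$. This map is regular, and it lies in $\ol\HH$ by Lemma \ref{closure}.
\end{proof}

A product of $k$ infinite subsets of $\C$ is Zariski dense in $\C^k$. So we may always take $\omega_j=e^{2\pi i/q_j}$, where the $q_j$ are primes larger than any given bound.

\subsection{Surgery and parabolic perturbation}
We need two more lemmas, which are proved in Section \ref{app}.

\begin{lem}\label{surgery}
The component $\HH$ contains a map whose attracting cycles have non-zero multipliers, and whose critical points are simple and can be labeled $a_1,\dots,a_k,c_1,\dots,c_N$ so that:
\begin{itemize}
\item each $a_j$ has an infinite orbit, and each $c_i$ eventually lands on an attracting cycle;
\item no $c_i$ lies on the forward orbit of a critical value.
\end{itemize}
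\end{lem}

\begin{lem}\label{spoke}
Let $\omega$ be a primitive $q$-th root of unity, $q\ge2$. Let $R_{\eps,u}(w)=(1-\eps)\omega w+O(w^2)$ be holomorphic in $(\eps,u,w)$ near the origin of $\C\times\C^N\times\C$. Suppose that $R_{0,0}^q(w)=w+A_0w^{q+1}+\cdots$ with $A_0\ne0$.
\begin{enumerate}
\item If the $R_{0,0}$-orbit of $w_0$ tends to $0$ without hitting $0$, then $R_{\eps,u}^n(w)\to0$ for all $(\eps,u,w)$ close to $(0,0,w_0)$ with $\eps>0$.
\item For all small $\delta>0$ and $\eps>0$ there is a continuous function $\gamma_\eps(u,s)$ on $\{\|u\|<\delta\}\times[0,1]$, holomorphic in $u$, such that:
\begin{itemize}
\item $\gamma_\eps(u,0)=0$, and $\gamma_\eps(u,s)$ is attracted to $0$ under $R_{\eps,u}$ for $s<1$;
\item $\gamma_\eps(u,1)$ is a repelling point of $R_{\eps,u}$ of exact period $q$;
\item $\sup|\gamma_\eps|\to0$ as $\eps\to0$.
\end{itemize}
\end{enumerate}
\end{lem}

Here and below, $\|\cdot\|$ is the maximum norm.

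\section{Proof of the Main Theorem}

Fix $b$ with $0\le b\le N$. Steps 1--4 construct the required boundary map. Step 5 shows that no larger $b$ occurs.

\subsection*{Step 1: Finding a regular map in $\HH$}
Let $f$ be given by Lemma \ref{surgery}. Normalize it, and mark a point $z_j$ in each attracting cycle. Choose $n_i\geq1$ and $j(i)$ with $f^{n_i}(c_i)=z_{j(i)}$, and take $t_i=z_{j(i)}$. No points $y_j$ are marked yet. Let $\MM$ be the corresponding space of marked maps.

\begin{lem}\label{regular}
The map $f$ is regular in $\MM$.
\end{lem}

\begin{proof}
It suffices to find, for each coordinate of $\Psi$, a holomorphic curve through $f$ along which this coordinate has non-zero derivative and the others are constant. For $\lambda_j$, vary $\alpha_j$ in \eqref{mult}. The derivative at $\alpha=0$ is $2\lambda_j\log|\lambda_j|\ne0$.

For $u_i$, take a small disk about $v=f(c_i)$, and let $E$ be the component of its preimage containing $c_i$. By Lemma \ref{surgery}, we may assume that $E$ misses its own forward images, the attracting cycles, and the orbits of the other critical points. Let $\chi$ be a smooth function with compact support in $f(E)$, equal to $1$ near $v$. For small $s\in\C$ put
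\[F_s=f+s\,\chi\circ f\quad\text{on }E,\qquad F_s=f\quad\text{elsewhere}.\]
Every orbit of this quasiregular map meets $E$ at most once. Spread the Beltrami coefficient of $F_s|_E$ to the iterated preimages of $E$, and extend it by zero. The result is $F_s$-invariant and holomorphic in $s$. Its normalized solution $\phi_s$ is holomorphic in $s$, is conformal near the attracting cycles, and satisfies $\phi_0=\mathrm{id}$.

The rational map $g_s=\phi_s\circ F_s\circ\phi_s^{-1}$ depends holomorphically on $s$, because it is determined by the relation $g_s(\phi_s(x))=\phi_s(f(x))$ at $2d+1$ points $x\notin E$. The multipliers, and the $u_l$ with $l\ne i$, are constant along this curve. Finally,
\[u_i(g_s)=\phi_s\big(f^{n_i-1}(v+s)\big)-\phi_s(z_{j(i)}).\]
The derivative at $s=0$ is $(f^{n_i-1})'(v)$. It is non-zero because the orbit of $v$ contains no critical point.
\end{proof}

\subsection*{Step 2: Passing to a parabolic map}
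Apply Proposition \ref{torus} to $f$. We obtain odd primes $q_j>\max_l m_l$ and a regular map $h\in\MM$ with
\[\lambda(h)=\omega=(e^{2\pi i/q_1},\dots,e^{2\pi i/q_k}).\]
Since $h$ is regular, $\Psi$ is a coordinate system near $h$. Write $h_{\lambda,u}$ for the map with coordinates $(\lambda,u)$.

\begin{fact}\label{inside}
We have $h_{\lambda,0}\in\HH$ for all $\lambda\in\D^k$ close to $\omega$.
\end{fact}

\begin{proof}
Let $U$ be a small ball about $\omega$. The maps $h_{\lambda,0}$ with $\lambda\in U\cap\D^k$ form a connected set. They are hyperbolic by Fact \ref{count}, since every $c_i$ lands on an attracting cycle. As $h$ is a limit of maps $f_\alpha\in\HH$ with $u=0$, this set meets $\HH$.
\end{proof}

\subsection*{Step 3: Sliding critical orbits onto repelling cycles}
For each $j$ consider the return map
\[R^{(j)}_{\eps,u}(w)=h_{(1-\eps)\omega,u}^{\,m_j}(z_j+w)-z_j,\]
where $z_j$ denotes the marked point of $h_{(1-\eps)\omega,u}$. By Fact \ref{count}, each parabolic cycle of $h$ has a single cycle of petals. So Lemma \ref{spoke} applies, and gives functions $\gamma^{(j)}_\eps$.

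Under $h$, the points $a_1,\dots,a_k$ have infinite orbits tending to the parabolic cycles. By Lemma \ref{spoke}(1) we can fix $\delta>0$ so small that, for $\|u\|<\delta$ and all small $\eps>0$, these $k$ critical points are attracted to the attracting cycles of $h_{(1-\eps)\omega,u}$.

Define $\Gamma(u,s)\in\C^N$ by
\[\Gamma_i(u,s)=\gamma^{(j(i))}_\eps(u,s)\quad(i\le b),\qquad\Gamma_i(u,s)=0\quad(i>b).\]
By Lemma \ref{spoke}(2) and Cauchy's estimate, we can fix $\eps>0$ so small that $\|\Gamma\|\le\delta/2$ and $\|D_u\Gamma\|\le1/2$ whenever $\|u\|\le\delta/2$. The contraction principle then gives a continuous path $u(s)$ with
\[u(s)=\Gamma(u(s),s)\quad(0\le s\le1),\qquad u(0)=0.\]
Put $g_s=h_{(1-\eps)\omega,u(s)}$ and $g=g_1$.

For $s<1$, each point $g_s^{n_i}(c_i)=z_{j(i)}+\Gamma_i(u(s),s)$ is attracted to the cycle of $z_{j(i)}$. So $g_s$ is hyperbolic. Since $g_0\in\HH$ by Fact \ref{inside}, we get $g_s\in\HH$ for all $s<1$. Hence $g\in\ol\HH$.

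Now mark also the points $y_j=z_j+\gamma^{(j)}_\eps(u(1),1)$. They are repelling for $g$. For small $\eps$ they lie in distinct cycles, of exact periods $m_jq_j$. For $i\le b$, change the target of $c_i$ to $y_{j(i)}$. Let $\MM'$ be the new space of marked maps, with morphism $\Psi'=(\lambda,u')$.

\begin{fact}\label{again}
The map $g$ is regular in $\MM'$.
\end{fact}

\begin{proof}
By construction $u'(g)=0$. Since the $y_j$ have unique continuations, $(\lambda,u)$ are also local coordinates on $\MM'$ at $g$. On the slice $\lambda=(1-\eps)\omega$ we have $u'=u-\Gamma(u,1)$. Thus $D\Psi'(g)$ is block triangular, with invertible diagonal blocks $I$ and $I-D_u\Gamma$.
\end{proof}

\subsection*{Step 4: Burying the critical points}
Apply Proposition \ref{torus} to $g\in\MM'$. We obtain primes $r_j>\max_l m_lq_l$ and a map $G\in\MM'$, lying in $\ol\HH$, with
\[u'(G)=0,\qquad\lambda_j(G)=e^{2\pi i/r_j}.\]
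This map is not hyperbolic, so it lies on $\partial\HH$. By Fact \ref{count} it is geometrically finite and the $y_j$ are repelling. Its periodic Fatou domains form $k$ cycles of parabolic basins, of periods $m_jr_j$. Each of these cycles contains one critical point, and the other Fatou domains contain none.

We check that $\JJ_G$ is connected. Let $V$ be a periodic Fatou domain. The first return map $V\to V$ has only one critical value. Hence the successive pullbacks of a simply connected attracting petal are simply connected, and they exhaust $V$. So $V$ is simply connected. Every non-periodic Fatou domain is an unbranched cover of its image, and is therefore simply connected too.

Let $i\le b$. Then $c_i\in\JJ_G$, since $c_i$ lands on a repelling cycle. Suppose that $c_i$ lies on the boundary of a Fatou domain. Iterating, we find a point of some period $m_jq_j$ on the boundary of a Fatou domain of some period $m_lr_l$. But $q_j\nmid m_lr_l$ and $r_l\nmid m_jq_j$, which contradicts Lemma \ref{K33}. Thus $c_1,\dots,c_b$ are buried.

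If $i>b$, then $G^{n_i}(c_i)$ is a parabolic point, so it lies on the boundary of a Fatou domain $V$. As $G$ is an open map, $c_i$ lies on the boundary of one of the finitely many components of $G^{-n_i}(V)$. The points $a_j$ lie in the Fatou set. Therefore $G$ has exactly $b$ buried critical points, all of them simple. The primes $r_j$ can be taken arbitrarily large, so we obtain infinitely many conjugacy classes.

\subsection*{Step 5: Bounding the number of buried critical points}
It remains to prove the following.

\begin{prop}
A geometrically finite map $h\in\ol\HH$ has at least $k$ critical points in its Fatou set.
\end{prop}

\begin{proof}
Let $f_n\in\HH$ tend to $h$. After passing to a subsequence, each of the $k$ attracting cycles of $f_n$ converges to a non-repelling cycle of $h$. Such a limit cycle $C$ is attracting or parabolic. Let $k_C$ be the number of cycles converging to $C$. It suffices to find $k_C$ critical points in the basin of $C$. If $C$ is attracting, then $k_C=1$ and this is clear.

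Suppose that $C$ is parabolic of period $m$, that its multiplier is a primitive $q$-th root of unity with $q\ge1$, and that it has $\nu$ cycles of petals. Its immediate basin contains at least $\nu$ critical points, so we may assume $k_C\ge\nu+1$.

A point $z\in C$ is a fixed point of multiplicity $\nu q+1$ for $F=h^{mq}$, and also for every iterate of $F$. The periods of our cycles are bounded. So for large $n$, their points near $z$ are among the $\nu q+1$ fixed points of $f_n^{mq}$ near $z$, counted with multiplicity.

If $q'$ is a proper divisor of $q$, then $z$ is a simple fixed point of $h^{mq'}$. Hence all but at most one of the $k_C$ cycles have $q$ points near $z$. These cycles therefore supply at least $(k_C-1)q+1\ge\nu q+1$ fixed points. It follows that $k_C=\nu+1$, and that all fixed points of $f_n^{mq}$ near $z$ are attracting. Each of them has index with real part greater than $1/2$. The sum of these indices tends to $\iota(F,z)$, so
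\[\re\iota(F,z)\ge(\nu q+1)/2.\]

Suppose that the immediate basin of $C$ contained only $\nu$ critical points of $h$, one in each cycle of domains. Then in each of the $\nu q$ immediate basins of $z$, all critical points of $F$ would have the same image under $F$. This contradicts Theorem \ref{BE}. So there are at least $\nu+1=k_C$ critical points in the basin of $C$.
\end{proof}

Thus at most $2d-2-k$ critical points of $h$, counted with multiplicity, lie in $\JJ_h$. This finishes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{sphere}}

By Cremer's theorem \cite[\S11]{Mil06}, there is a dense set $S\subset\partial\D$, containing no root of unity, such that no rational map of degree at least two is linearizable at a fixed point with multiplier in $S$. Apply Proposition \ref{torus} to the map $f$ of Step 1, with $\omega\in S^k$. We obtain a regular map $h\in\partial\HH$ whose $k$ marked cycles are Cremer cycles.

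The $c_i$ land on these cycles. By Theorem \ref{FS}, all the $a_j$ have infinite orbits, and there is no other cycle with multiplier in $\ol\D\setminus\{0\}$. No critical point is periodic, so there is no superattracting cycle. By the classification of Fatou domains and Sullivan's theorem, it remains to exclude Herman rings.

Suppose that $h$ has a Herman ring. Pull back $\alpha\frac{w}{\ol w}\frac{d\ol w}{dw}$ by its linearizing coordinate, spread the result over the grand orbit of the ring, and extend by zero. This gives a holomorphic family $h_\alpha\in\MM$ of quasiconformal conjugates of $h$, with $u(h_\alpha)=0$. The marked cycles stay indifferent, so the holomorphic functions $\lambda_j(h_\alpha)$ are constant. Since $h$ is regular, $h_\alpha=h$ for small $\alpha$.

For real $\alpha$, however, the deformation multiplies the modulus of the ring by $(1+\alpha)/(1-\alpha)$. So $h$ would have Herman rings of uncountably many moduli, which is absurd. Hence $\JJ_h=\hC$.\qed

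\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma \ref{surgery}]
Start with a generic $f\in\HH$. Its critical points are simple and satisfy no relation: $f^n(c)=f^{n'}(c')$ holds for critical points $c,c'$ only if $c=c'$ and $n=n'$. In particular, no critical orbit hits a cycle. We modify $f$ in each attracting basin separately. Fix an attracting point $z$ of period $m$ and multiplier $\lambda\neq0$, and put $R=f^m$.

\smallskip
\emph{A disk on which $R$ has degree two.}
By \cite[Lemma 8.5]{Mil06} there is an embedding $\psi$ of $\ol\D$ in the immediate basin of $z$, conformal on $\D$, such that $\psi(0)=z$, $R(\psi(w))=\psi(\lambda w)$, and $x_0=\psi(1)$ is a critical point of $R$. Exactly one of $x_0,\dots,f^{m-1}(x_0)$ is critical for $f$. Call it $a$. The point $x_0$ is a simple critical point of $R$.

Choose an arc $\sigma_0$ from $1$ to $\lambda$ along which the modulus strictly decreases, and put
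\[\sigma=\{z\}\cup\bigcup_{n\ge1}\psi(\lambda^n\sigma_0).\]
This is an arc with $R(\sigma)\subset\sigma$. Since there are no critical relations, we can choose $\sigma_0$ so that $\sigma$ misses the orbits of all critical points other than $a$. Then $R(x_0)$ is the only critical value of $R$ on $\sigma$.

The arc $\sigma$ has arbitrarily small neighborhoods $D$ which are analytic Jordan domains, satisfy $R(\ol D)\subset D$, and have boundary disjoint from the critical orbits. To see this, take a thin Euclidean neighborhood of $\psi^{-1}(\sigma)$ and fill in its holes. Multiplication by $\lambda$ maps the resulting simply connected domain into itself. By Schwarz's lemma, the $\psi$-image of a large hyperbolic disk about $0$ in this domain, of generic radius, will do.

Let $D$ be such a thin neighborhood, and let $D'$ be the component of $R^{-1}(D)$ containing $z$. Then $D'$ contains $\ol D$ and $\psi(\sigma_0)$, hence also $x_0$. As $D$ contains only one critical value of $R$, the domain $D'$ is a Jordan domain and $R:D'\to D$ has degree two. In particular, $a$ is the only critical point of $f$ in $\bigcup_{l<m}f^l(D')$.

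Let $c\ne a$ be a critical point in the basin. We claim that, if $D$ is thin enough, the first point of the orbit of $c$ in $D'$ lies in $D'\setminus\ol D$. Let $f^n(c)$ be the first point of the orbit in $D$. The orbit misses $\sigma$ and tends to the cycle of $z$. So as $D$ shrinks to $\sigma$, we have $n\to\infty$ and $f^{n-m}(c)\to z$. Meanwhile the components of $R^{-1}(D)$ other than $D'$ stay away from $z$. Hence $f^{n-m}(c)\in D'\setminus\ol D$. An earlier visit to $D'$ would give an earlier visit to $D$, so the claim follows.

Denote these entry points by $x_1,\dots,x_e$. They are distinct, and $e\le N$.

\smallskip
\emph{The surgery.}
Let $\zeta_t$, $0\le t\le1$, be a smooth isotopy of $\hC$ with compact support in $D'$ and $\zeta_0=\mathrm{id}$. Suppose that each $\zeta_t$ fixes $z$ and is conformal on $D$. Put $F_t=f\circ\zeta_t$.

On $D'$ we have $F_t^m=R\circ\zeta_t$. This map sends $D'$ into $D$, and sends $D$ holomorphically into a compact subset of $D$. Consequently $z$ attracts all of $D'$, and each orbit visits $D'\setminus D$ at most once. Spread the Beltrami coefficient of $\zeta_t|_{D'}$ over the basin by pulling back under the first entry map to $D'$. This gives an $F_t$-invariant coefficient, which is uniformly bounded away from $1$ and pointwise continuous in $t$. Straightening yields a path of rational maps starting at $f$. They are all hyperbolic, because critical orbits follow $f$ until they enter $D'$. So the path lies in $\HH$.

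\smallskip
\emph{The choice of $\zeta_1$.}
Let $\theta:D\to\D$ and $\theta':D'\to\D$ be Riemann maps sending $z$ to $0$. Then $B=\theta\circ R\circ\theta'^{-1}$ is a Blaschke product of degree two with $B(0)=0$ and $B'(0)\ne0$. For $0<|\rho|<1$ put $B_\rho(w)=B(\rho w)$.

We claim that, for some $\rho$, there are distinct points $w_1,\dots,w_e$ with $1<|w_i|<1/|\rho|$ which eventually map to $0$ under $B_\rho$.

Choose $n\geq1$ with $2^{n-1}\ge e$. The only critical point of $B$ in $\D$ has an infinite orbit. So $2^{n-1}$ distinct points of $\D$ first reach $0$ after exactly $n$ iterations of $B$. The same holds for $B_\rho$ when $\rho$ is close to $1$.

We may also arrange that no iterate of $B_\rho$ vanishes on $\partial\D$. Indeed, the zeros of $B_\rho^l$ are branches of an algebraic function of $\rho$. A non-constant branch has modulus one only on a null set. A constant branch is also a zero of $B^l$, and so lies in $\D$.

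Now $B_\rho^{-1}(\D)=\{|w|<1/|\rho|\}$, and $|B_\rho(w)|\le|\rho||w|$ on this disk. Hence a backward orbit of any of the $2^{n-1}$ points eventually leaves $\D$, and does so at a point of the required annulus. Different starting points give different exit points. This proves the claim.

The space of conformal embeddings $\ol D\to D'$ fixing $z$ is path connected: shrink an embedding towards $z$, and then deform it to its linear part. By isotopy extension, we can therefore choose $\zeta_t$ with $\zeta_1=\theta'^{-1}\circ(\rho\theta)$ on $D$. After a further isotopy supported in the annulus $D'\setminus\zeta_1(\ol D)$, we may also assume that $\zeta_1(x_i)=\theta'^{-1}(\rho w_i)$ for all $i$. Then
\[\theta\circ F_1^m\circ\theta^{-1}=B_\rho\quad\text{on }\D,\qquad\theta(F_1^m(x_i))=B_\rho(w_i).\]
So every critical point $c\ne a$ of the basin lands on $z$ under $F_1$.

The multiplier $\rho B'(0)$ is non-zero, so the remaining critical point $\zeta_1^{-1}(a)$ has an infinite orbit. A critical orbit meets no other critical point before it enters $D'$, by genericity. Afterwards it stays in $\bigcup_{l<m}f^l(D')$, where the only critical point is $\zeta_1^{-1}(a)$. Performing this surgery in all $k$ basins proves the lemma.
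\end{proof}

\begin{proof}[Proof of Lemma \ref{spoke}]
Write $R=R_{\eps,u}$ and $\lambda=(1-\eps)\omega$. We have $\lambda^l\ne\lambda$ for $2\le l\le q$. So a change of coordinate, tangent to the identity and holomorphic in $(\eps,u)$, removes the terms of orders $2,\dots,q$. Then
\[R^q(w)=\lambda^qw\big(1+Aw^q+O(w^{q+1})\big),\]
where $A=A(\eps,u)$ is holomorphic and close to $A_0$. Put $Z=-1/(qAw^q)$ and $\tau=(1-\eps)^{-q^2}$. Uniformly in the parameters,
\begin{equation}\label{Z}
Z(R^q(w))=\tau\,(Z(w)+1+E),\qquad E=O(w).
\end{equation}

(1) Choose $M>0$ so large that $|E|\le1/2$ when $\re Z>M$. For $\eps\ge0$ we have $\tau\geq 1$. So on the set $\{\re Z>M\}$, each application of $R^q$ increases $\re Z$ by at least $1/2$, and orbits tend to $w=0$. For $(\eps,u)=(0,0)$, the orbit of $w_0$ enters this set. Entering it at a given time is an open condition on $(\eps,u,w)$.

(2) Let $\eps>0$, and put $\eta=\tau-1$ and $Y=1+\eta Z/\tau$. On the half-plane $\{\re Y<3/4\}$ we have $|Z|\ge1/(4\eta)$. Choose there a branch $w=w(u,Y)$ of the inverse substitution, holomorphic in both variables. Then $w(u,Y)=O(\eps^{1/q})$. For small $\eps$, equation \eqref{Z} becomes
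\[Y\mapsto T(Y)=\tau Y+\eta E(u,Y),\qquad|E|\le1/100,\]
with $E$ holomorphic. If $Y$ and $T(Y)$ both lie in the half-plane, then $R^q(w(u,Y))=w(u,T(Y))$. Indeed, the two sides have the same $q$-th power, and the ratio of each to $w(u,Y)$ is close to $1$.

If $\re Y\le-1/8$, then $\re T(Y)\le\re Y-\eta/10$. So all such $Y$ correspond to points attracted to $0$.

On the disk $K=\{|Y|\le1/2\}$, Cauchy's estimate gives $|\partial_YE|\le1/25$. For $Y'\in K$, the map $Y\mapsto(Y'-\eta E(u,Y))/\tau$ is therefore a contraction of $K$ into its interior. Its fixed point $L(Y')$ defines an inverse branch $L:K\to K$ of $T$. This branch is holomorphic in $(u,Y')$ and satisfies
\[|L'|\le(\tau-\eta/25)^{-1}<1.\]
Thus $L^n$ converges, uniformly in $u$, to a point $Y_*(u)$ which is a repelling fixed point of $T$.

Since $L(-1/4)=-1/4+O(\eta)$, the segment $I$ from $-1/4$ to $L(-1/4)$ lies in $K\cap\{\re Y\le-1/8\}$. Follow the ray $(-\infty,-1/4]$, and then the arcs $I,L(I),L^2(I),\dots$. Parametrize $I$ affinely, and assign to these pieces fixed consecutive subintervals of $(0,1)$. Let $\gamma_\eps(u,s)$ be the image of this path under $w(u,\cdot)$, written in the original coordinate. Complete it by $\gamma_\eps(u,0)=0$ and by the point corresponding to $Y_*(u)$ at $s=1$.

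This function is continuous, holomorphic in $u$, and of size $O(\eps^{1/q})$. Its values for $s<1$ are attracted to $0$. Its value $w\neq0$ at $s=1$ is a repelling fixed point of $R^q$. The period of $w$ is exactly $q$, because $R^l(w)/w$ is close to $\omega^l\ne1$ for $0<l<q$.
\end{proof}

\end{document}
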